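\documentclass[12pt]{amsart}
\usepackage{amssymb, amscd}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BD}{\mathbb{D}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\DB}{\underline{\Omega}^0}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\sExt}{\mathcal{E}xt}
\newcommand{\w}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\Dl}{\Delta}
\newcommand{\ep}{\varepsilon}
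\newcommand{\sg}{\sigma}
\newcommand{\vph}{\varphi}
\newcommand{\ot}{\otimes}
\newcommand{\wed}{\wedge}
\newcommand{\ol}{\overline}
\newcommand{\lra}{\longrightarrow}
\newcommand{\ai}{\sqrt{-1}}
\newcommand{\rd}{\partial}
\newcommand{\rdb}{\overline{\partial}}
\newcommand{\tf}{\widetilde f}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\rank}{rank}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\Kos}{\mathrm{Kos}}

\begin{document}

\title[Hodge metrics at singular fibers]
{Hodge metrics and higher direct images \\ at singular fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mourougane and Takayama proved that the higher direct images, by a smooth K\"ahler morphism, of the relative canonical bundle twisted by a Nakano semi-positive vector bundle are locally free and Nakano semi-positive. We remove the smoothness assumption. When the total space has rational singularities, these sheaves are locally free near every fiber of the expected dimension. Their Hodge metrics have zero Lelong number if this fiber is Du Bois, and are continuous if it has rational singularities. For projective morphisms the three conditions are also necessary. We give the optimal bound for the depth at an arbitrary fiber, and we prove local freeness and nefness for flat K\"ahler families of Du Bois spaces with no condition on the total space.
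\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Mourougane and Takayama \cite[1.1]{MT1}, which extends one of Berndtsson \cite{B}, the sheaves $R^qf_*(K_{X/Y}\ot E)$ are locally free and Nakano semi-positive when $f$ is smooth, proper and K\"ahler and $E$ is Nakano semi-positive. We determine what becomes of this theorem at a singular fiber.

\begin{thm}\label{main}
Let $f:X\lra Y$ be a proper surjective K\"ahler morphism from a connected complex space with rational singularities, for instance a manifold, to a complex manifold, and let $n=\dim X-\dim Y$. Let $(E,h)$ be a Nakano semi-positive vector bundle on $X$. For $q\ge0$, let $F=R^qf_*(K_{X/Y}\ot E)$ and let $g$ be its Hodge metric. Let $y\in Y$.

(1) If $\dim X_y=n$, then near $y$ the sheaf $F$ is locally free and commutes with base change, and $g$ is a singular Nakano semi-positive metric on it.

(2) If moreover $X_y$ is Du Bois, then the Lelong number of $g$ at $y$ is zero.

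(3) If moreover $X_y$ has rational singularities, then $g$ is a continuous positive definite Hermitian metric near $y$.

When $f$ is projective, each of the three hypotheses is necessary: it holds as soon as the corresponding conclusion holds for $q=0$ and for all positive line bundles $E$ defined near $X_y$.
\end{thm}

The fiber $X_y$ carries its natural structure, which need not be reduced in (1), and $K_X$ is the dualizing sheaf. The Hodge metric is first defined on a dense Zariski open subset of $Y$ (Definition \ref{hodge}), and it is the metric of \cite{MT1} when $f$ is smooth. The remaining terms are explained in \S\ref{prelim}. Part (1) comes from an estimate which holds at every fiber.

\begin{thm}\label{depth}
Let $f:X\lra Y$ and $(E,h)$ be as in Theorem \ref{main}, except that $Y$ is only assumed to be normal. Then for all $q$ and $y$
$$
\depth_y R^qf_*(K_X\ot E)\ \ge\ \dim X-\dim X_y .
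$$
Equality holds when $q=0$ and $E$ is a high power of an $f$-ample line bundle. If $f$ is flat, all $R^kf_*E^*$ are locally free and commute with base change.
\end{thm}

When all fibers are Du Bois, no hypothesis on $X$ is needed.

\begin{thm}\label{db}
Let $f:X\lra Y$ be a flat proper K\"ahler morphism of reduced complex spaces with Du Bois fibers, and let $(E,h)$ be Nakano semi-positive on $X$. Then every $R^kf_*E^*$ is locally free and commutes with base change.

If $Y$ is a compact manifold, the dual bundle $F=(R^kf_*E^*)^*$ is nef. More precisely, on a smooth modification of $Y$ the pull-back of $F$ has a filtration by subbundles whose graded pieces carry singular Nakano semi-positive metrics with zero Lelong numbers.
\end{thm}

For Cohen--Macaulay fibers of pure dimension $n$, this $F$ is $R^{n-k}f_*(K_{X/Y}\ot E)$ by duality. The filtration cannot be dispensed with, and nefness fails for general flat morphisms of manifolds (\S\ref{examples}).

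The closest earlier result is that of Fujino and Takayama \cite{FT}. For weakly semi-stable morphisms, a toroidal class to which Theorem \ref{main}\,(2) applies, they prove local freeness for all $q$. For $q=0$, under a mild additional condition, they prove that $g$ has logarithmic growth, hence zero Lelong numbers, and that $F$ is nef. For trivial $E$ and projective $f$, the equidimensional case of Theorem \ref{depth} is due to Koll\'ar and Kov\'acs \cite{KK}, and the local freeness in Theorem \ref{db} is the theorem of Du Bois and Jarraud \cite{DJ}. For nefness in the untwisted case see \cite{FF}\,\cite{Pt}. The arguments of \cite{KK}\,\cite{DJ}\,\cite{FF} rest on Hodge structures, which are not available for a general $E$. We use the smooth case \cite[1.1]{MT1} and do not reprove it.

There are three main points in the proof. First, we raise Takegoshi's splitting of the Lefschetz map \cite{Tk} to the derived category. For a manifold $X$ this exhibits $R^qf_*(K_X\ot E)$ as a direct summand of the whole complex $Rf_*(\Om_X^{\dim X-q}\ot E)$, whose depth is easy to estimate. It replaces the hyperplane sections of \cite{KK}. Second, for smooth families every pull-back map between the bundles $R^pf_*E^*$ is parallel. This takes the place of the semi-simplicity of variations of Hodge structure, and lets us follow Deligne's construction of the weight filtration. Over a disc we then control $R^kf_*E^*$ up to a fixed power of the coordinate, and ramified base changes remove the error. Third, continuity follows from a uniform estimate for fiber integrals. We obtain it by applying the Ohsawa--Takegoshi theorem on fiber products, in the spirit of Viehweg's trick.

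There are other related works. Torsion freeness and the decomposition of $Rf_*K_X$ go back to Koll\'ar \cite{Ko}. The extension of $g$ as a semi-positive singular metric was studied in \cite{MT2}, and twists by pseudo-effective line bundles are treated by Qing--Zhou--Zhu \cite{QZZ} and Watanabe \cite{W}; the new point in Theorem \ref{main}\,(1) is the local freeness. For one-parameter Calabi--Yau degenerations the singularities of $g$ are described in \cite{EFM}. Continuity of push-forward measures, for flat morphisms of smooth algebraic varieties whose fibers have rational singularities, is due to Aizenbud--Avni \cite{AA} and Reiser \cite{Re}. We consider only smooth metrics $h$, and we do not prove a logarithmic bound like that of \cite{FT} for general Du Bois fibers.

\section{Preliminaries}\label{prelim}

\subsection{Hermitian vector bundles}\label{herm}

We write $\rd_h+\rdb$ for the Chern connection of $(E,h)$, and $c_p=\ai^{\,p^2}$. An $E$-valued $(p,0)$-form $\tau$ gives an $E^*$-valued $(0,p)$-form $h\ol\tau$, with $\rdb(h\ol\tau)=h\,\ol{\rd_h\tau}$. A smooth metric $h$ over a reduced complex space is {\it Nakano semi-positive} if its pull-back by every holomorphic map from a manifold is so. On a manifold this is the usual notion; see \cite[\S6]{FT} for equivalent definitions. Pull-backs of $(E,h)$ are again denoted by $(E,h)$.

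A morphism of Hermitian holomorphic bundles on a connected manifold is {\it parallel} if it commutes with the Chern connections. It is then holomorphic, its norm is constant, and its adjoint is parallel. Its kernel, its image and their orthogonal complements are parallel subbundles. A parallel subbundle is a holomorphic orthogonal direct summand, so it inherits Nakano semi-positivity.

\begin{dfn}
Let $F$ be a vector bundle of rank $r$ on a manifold $Y$, and let $g$ be a smooth metric on $F$ over a dense Zariski open subset. We call $g$ a {\it singular Nakano semi-positive metric} on $F$ if it is Nakano semi-positive on this subset, and if $|\xi|_{g^*}$ is locally bounded on $Y$ for every local section $\xi$ of $F^*$. In a local frame, $\vph=-\log\det g$ then extends to a plurisubharmonic function. Its Lelong numbers are called {\it the Lelong numbers of} $g$.
\end{dfn}

Such a metric satisfies the $L^2$-estimates of Nakano semi-positive bundles on Stein open sets, by \cite{D1}. Its eigenvalues are locally bounded away from zero, so that locally
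\begin{equation}\label{trace}
r\,e^{-\vph/r}\le \tr g\le Ce^{-\vph}.
\end{equation}
Nefness is understood in the metric sense of \cite{DPS}.

\begin{lem}\label{nef}
If $Y$ is compact and all Lelong numbers of $g$ vanish, then $F$ is nef.
\end{lem}

\begin{proof}
The weights $\log|\xi|^2_{g^*}$ of the induced metric on $\CO_{\BP(F)}(1)$ extend to plurisubharmonic functions. They are locally bounded below by $\vph-C$, so their Lelong numbers vanish. Hence $\CO_{\BP(F)}(1)$ is nef by \cite[6.4]{D2}.
\end{proof}

\subsection{Set up}\label{setup}

A morphism $f:X\lra Y$ is {\it K\"ahler} if $X$ carries a real $(1,1)$-form $\w_f$ such that, locally on $Y$, some $\w_f+f^*\ai\rd\rdb\psi$ is K\"ahler. On a singular space these forms are given by smooth local potentials whose differences are real parts of holomorphic functions. The property is stable under base change, fiber products and restriction to closed subspaces. Over relatively compact subsets of $Y$ it is stable under composition with projective morphisms \cite[6.2]{Tk}.

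Let $X$ be reduced and let $\pi:Z\lra X$ be a resolution. We have $R^j\pi_*K_Z=0$ for $j>0$, and $\pi_*K_Z$ is the sheaf of locally square integrable holomorphic forms of top degree. The space $X$ has {\it rational singularities} if $R\pi_*\CO_Z=\CO_X$. By duality this means that $X$ is Cohen--Macaulay and $\pi_*K_Z=K_X$.

We use duality for proper maps \cite{RRV} and the following form of Grauert's theorems \cite[Ch.\ III]{BS}. If $f$ is proper and $\mathcal F$ is coherent and $f$-flat, then $Rf_*\mathcal F$ is a perfect complex whose formation commutes with base change. If all $R^kf_*\mathcal F$ are locally free, they commute with base change. For reduced $Y$ they are all locally free if and only if all the dimensions $h^k(X_y,\mathcal F|_{X_y})$ are locally constant.

We write $\Dl$ for a disc with coordinate $s$, which we shrink freely, and $\Dl^*=\Dl\setminus\{0\}$.

\section{Generalities on Du Bois singularities}

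A complex space $X$ has a Du Bois complex $\DB_X$, which is bounded, has coherent cohomology, and depends only on $X_{red}$. One calls $X$ {\it Du Bois} if the natural map $\CO_X\lra\DB_X$ is a quasi-isomorphism. We need the following standard properties; see \cite{GN}\,\cite{Mu} for the analytic category.

(D1) The complex $\DB$ is contravariantly functorial for spaces and for finite diagrams of spaces. Manifolds and simple normal crossing divisors are Du Bois.

(D2) If $\pi:X'\lra X$ is proper and is an isomorphism outside a closed analytic subset $T\subset X$, there is a functorial exact triangle
$$
\DB_X\lra R\pi_*\DB_{X'}\oplus\DB_T\lra R\pi_*\DB_{\pi^{-1}(T)}\overset{+1}{\lra}.
$$

(D3) Over a relatively compact open subset, $X$ has a {\it hyperresolution} $\ep:Z_\bullet\lra X$. This is a finite semi-simplicial manifold with all $Z_i\lra X$ projective, such that $\DB_{X'}\cong R\ep_*\DB_{Z_\bullet\times_XX'}$ for every $X'\lra X$. A given projective resolution of $X$ can be taken to be open and closed in $Z_0$.

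In (D3) one takes a cubical hyperresolution. It is assembled from squares as in (D2), and these remain such squares after any base change.

For algebraic varieties the next two lemmas are due to Kov\'acs and Schwede \cite[3.3, 4.1]{KS}, and the left inverse criterion to Kov\'acs. We include proofs since we need the analytic case. The first follows Musta\c{t}\u{a} and Popa \cite{MP}, and the second follows \cite{KS}. Let $\BD$ be the Grothendieck duality functor.

\begin{lem}\label{inj}
The map $\BD\DB_X\lra\BD\CO_X$ is injective on cohomology sheaves. In particular, $X$ is Du Bois if $\CO_X\lra\DB_X$ has a left inverse.
\end{lem}

\begin{proof}
Locally, $X$ is a nowhere dense subspace of a manifold $M$, with ideal $\CI$. Take a projective modification $\pi:M'\lra M$, isomorphic outside $X$, with $M'$ smooth and $\Gamma=\pi^{-1}(X)_{red}$ a simple normal crossing divisor. We may assume that $-G$ is $\pi$-ample for an effective divisor $G$ with support $\Gamma$. By (D2) there is a triangle $R\pi_*\CO(-\Gamma)\to\CO_M\to\DB_X$, which receives a map from $\CI\to\CO_M\to\CO_X$. By duality and the four lemma, it suffices to show that
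$$
R^j\pi_*K_{M'}(\Gamma)\lra\sExt^j(\CI,K_M)
$$
is injective. For $k\gg0$ we have $R\pi_*\CO(-kG)=\pi_*\CO(-kG)\subset\CI$. Hence the natural map $R^j\pi_*K_{M'}(\Gamma)\to R^j\pi_*K_{M'}(kG)$ factors through the displayed one.

The $\mathcal D$-module $K_{M'}(*\Gamma)$ underlies a polarizable mixed Hodge module with lowest Hodge piece $K_{M'}(\Gamma)$. Its filtered direct image under the projective morphism $\pi$ is strict \cite[2.14]{Sa}, so $R^j\pi_*K_{M'}(\Gamma)$ injects into $\CH^j\pi_+K_{M'}(*\Gamma)$. This injection factors through $R^j\pi_*K_{M'}(kG)$, which proves the first assertion. A left inverse makes $\BD\DB_X\to\BD\CO_X$ surjective on cohomology as well.
\end{proof}

\begin{lem}\label{deform}
Let $f:X\lra Y$ be flat, with $Y$ a manifold. If $X_y$ is Du Bois, then $X$ is Du Bois near $X_y$.
\end{lem}

\begin{proof}
By induction on $\dim Y$, it suffices to prove that $X$ is Du Bois near a Du Bois Cartier divisor $T=\{t=0\}$. Let $A$ be the cone of $t$ acting on $\DB_X$. The isomorphism $\CO_T\to\DB_T$ factors through $A$, so $\BD A\to\BD\CO_T$ is surjective on cohomology. Put $\CA^j=\CH^j\BD\DB_X$ and $\CB^j=\CH^j\BD\CO_X$, so that $\CA^j\subset\CB^j$ by Lemma \ref{inj}. The diagram
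$$
\begin{CD}
\CA^j @>t>> \CA^j @>>> \CH^{j+1}\BD A @>>> \CA^{j+1}\\
@VVV @VVV @VVV @VVV\\
\CB^j @>t>> \CB^j @>>> \CH^{j+1}\BD\CO_T @>>> \CB^{j+1}
\end{CD}
$$
has exact rows. Its third vertical map is surjective and its fourth is injective. Hence $\CB^j=\CA^j+t\CB^j$, and $\CA^j=\CB^j$ near $T$ by Nakayama's lemma.
\end{proof}

\section{Harmonic theory and parallel morphisms}

In this section $Z$ is a manifold and $(E,h)$ is Nakano semi-positive on $Z$. We start from Takegoshi's theorem.

\begin{thm}\label{tk}
\cite[4.3, 5.2, 6.5]{Tk}. Let $(Z,\w)$ be a connected K\"ahler manifold of dimension $N$, and let $f:Z\lra Y$ be a proper surjection onto a normal space. Then $R^qf_*(K_Z\ot E)$ is torsion free, and there is an $\CO_Y$-linear map
$$
S:R^qf_*(K_Z\ot E)\lra f_*(\Om_Z^{N-q}\ot E)
$$
such that $[\w^q\wed S(u)]=u$ and $\rd_hS(u)=0$ for every local section $u$.
\end{thm}

Applying $\rd_h$ to $S(au)$ gives $f^*da\wed S(u)=0$ for $a\in\CO_Y$. Hence, where $Y$ is smooth with coordinates $t$ and $f$ is a submersion, we can write
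\begin{equation}\label{tau}
S(u)=\tau\wed dt,\qquad dt=dt_1\wed\dots\wed dt_m,
\end{equation}
with a holomorphic relative form $\tau$ which is $\rd_h$-closed on each fiber.

\subsection{Absolute setting}

Let $(Z,\w)$ be compact K\"ahler of dimension $n=p+q$. We set
$$
P^p(Z)=\{\tau\in H^0(Z,\Om_Z^p\ot E);\ \rd_h\tau=0\}.
$$
This space does not depend on $\w$, and pull-backs preserve it. The following form of the hard Lefschetz theorem is essentially contained in \cite{Tk}; compare \cite{Wu}.

\begin{lem}\label{abs}
The linear map $L:P^p(Z)\to H^q(Z,K_Z\ot E)$, $\tau\mapsto[\w^q\wed\tau]$, and the anti-linear map $J:P^p(Z)\to H^p(Z,E^*)$, $\tau\mapsto[h\ol\tau]$, are bijective.
\end{lem}

\begin{proof}
The Serre pairing of $L\tau$ and $J\tau$, multiplied by $c_p$, is
\begin{equation}\label{norm}
c_p\int_Z\w^q\wed\tau\wed h\ol\tau .
\end{equation}
This is positive for $\tau\ne0$, so both maps are injective. The map $L$ is surjective by Theorem \ref{tk} with $Y$ a point, and the two targets have the same dimension.
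\end{proof}

\subsection{Smooth relative setting}\label{smooth}

Let $f:Z\lra Y$ be smooth, proper and K\"ahler, with $Y$ a connected manifold. Locally on $Y$ we treat the connected components of the fibers separately. If they have dimension $n$, we put $q=n-p$.

By \cite[1.1, 4.9]{MT1}, the sheaf $R^qf_*(K_{Z/Y}\ot E)$ is locally free, commutes with base change, and is Nakano semi-positive for the Hodge metric. Up to a positive constant, the squared Hodge norm of $L\tau$ is the integral (\ref{norm}) on the fiber \cite[5.1]{MT1}. We give the dual metric to the dual bundle
$$
\CH^p(Z)=R^pf_*E^*.
$$

\begin{prop}\label{par}
Let $\phi:Z'\lra Z$ be a morphism of smooth proper K\"ahler families over $Y$. For any choice of relative K\"ahler forms on $Z$ and $Z'$, the map $\phi^*:\CH^p(Z)\lra\CH^p(Z')$ is parallel.
\end{prop}

\begin{proof}
Let $\CP^p(Z)\subset f_*(\Om^p_{Z/Y}\ot E)$ be the sheaf of sections whose restriction to every fiber $Z_y$ lies in $P^p(Z_y)$. The map $L:\CP^p(Z)\to R^qf_*(K_{Z/Y}\ot E)$ is injective by Lemma \ref{abs} and surjective by (\ref{tau}). So $\CP^p(Z)$ is a Hermitian holomorphic bundle with fibers $P^p(Z_y)$, and its dual is $\CH^p(Z)$.

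By (\ref{norm}), $J$ is, up to a constant, the anti-linear isomorphism from this bundle to its dual defined by the metric. Thus it sends holomorphic frames to frames annihilated by the $(1,0)$-part $\nabla'$ of the Chern connection. Now $\phi^*$ maps $\CP^p(Z)$ holomorphically to $\CP^p(Z')$, and $\phi^*J=J\phi^*$. Hence $\phi^*:\CH^p(Z)\to\CH^p(Z')$ commutes with $\nabla'$. It commutes with $\rdb$ because it is holomorphic.
\end{proof}

Taking $\phi=id$, we see that any two Hodge metrics on $\CH^p(Z)$ have the same Chern connection, and that each is bounded by a constant multiple of the other.

\subsection{Behavior near a singular fiber}

\begin{lem}\label{bdd}
Let $f:Z\lra Y$ be a proper K\"ahler morphism of manifolds which is smooth over a dense Zariski open set $Y^\circ$. For every local section $\xi$ of $R^pf_*E^*$, the Hodge norm of $\xi|_{Y^\circ}$ is locally bounded on $Y$.
\end{lem}

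\begin{proof}
Over a small ball, take a K\"ahler form on $Z$ and represent $\xi$ by a smooth $\rdb$-closed form $\alpha$. The Cauchy--Schwarz inequality applied to $\int_{Z_y}\w^q\wed\tau\wed\alpha$ gives $|\xi(y)|\le C\|\alpha|_{Z_y}\|_{L^2}$. The form $\alpha$ is bounded over compact sets, and the volume of $Z_y$ is independent of $y\in Y^\circ$.
\end{proof}

\begin{lem}\label{disc}
Let $f:Z\lra\Dl$ be proper and K\"ahler, and smooth over $\Dl^*$. Assume that no component of $Z$ lies over $0$.

(1) The sheaf $\CH^p(Z)=R^pf_*E^*$ is locally free. A holomorphic section $u$ of its dual over $\Dl^*$ extends across $0$ if and only if $|u|^2$ is integrable near $0$.

(2) A parallel morphism over $\Dl^*$ between two such bundles extends holomorphically to $\Dl$.
\end{lem}

\begin{proof}
(1) We may assume that $Z$ is connected and K\"ahler. The sheaves $R^qf_*(K_{Z/\Dl}\ot E)$ are torsion free, hence locally free, and by duality their duals are the $\CH^p(Z)$. Put $\sg=S(u\ot ds)$. By (\ref{tau}) and Fubini's theorem, the squared $L^2$-norm of $\sg$ over a punctured disc is a constant multiple of $\int|u|^2$. If $u$ extends, so does $\sg$, and the integral is finite. If the integral is finite, $\sg$ extends holomorphically across $f^{-1}(0)$, and $[\w^q\wed\sg]$ extends $u\ot ds$.

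(2) The transposed morphism has constant norm, so it extends by (1).
\end{proof}

\section{The Hodge metric and local freeness}

Let $f:X\lra Y$ and $(E,h)$ be as in Theorem \ref{depth}, with $\dim Y=m$ and $\dim X=N=n+m$. Fix a resolution $\pi:Z\lra X$ which is an isomorphism over $X_{reg}$ and is projective over relatively compact subsets. Put $\tf=f\circ\pi$ and
$$
\CR^q=R^qf_*(K_X\ot E)=R^q\tf_*(K_Z\ot E).
$$
Let $Y^\circ\subset Y_{reg}$ be a dense Zariski open set over which $\tf$ is smooth and $\pi^{-1}(X_{reg})$ is dense in each fiber. Being torsion free, $\CR^q$ vanishes for $q>n$. We let $p+q=n$.

We work over a small connected open subset of $Y$. Then $X$ has a K\"ahler form $\w=\w_f+f^*\ai\rd\rdb\psi$, and $Z$ has a K\"ahler form $\w'$. If $X$ becomes disconnected, its components all map onto $Y$ and are treated separately.

\subsection{Definition of the Hodge metric}

Let $S'$ and $g'$ be the splitting of Theorem \ref{tk} and the Hodge metric attached to $\w'$. We need their analogues for the degenerate form $\pi^*\w$. Degenerate forms are also used, by a different method, in \cite[\S4]{MT2}.

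\begin{lem}\label{T}
The map $T(u)=[\pi^*\w^q\wed S'(u)]$ is an automorphism of $\CR^q$. Over $Y^\circ$ it is parallel, self-adjoint and positive definite for $g'$.
\end{lem}

\begin{proof}
Let $y\in Y^\circ$, and let $u=[\w'^q\wed\tau]$ and $v=[\w'^q\wed\sg]$ with $\tau,\sg\in P^p(Z_y)$. Since $g'(\cdot,v)$ is $c_p$ times the Serre pairing with $J\sg$,
$$
g'(Tu,v)=c_p\int_{Z_y}\pi^*\w^q\wed\tau\wed h\ol\sg .
$$
This form is Hermitian. It is positive definite because $\pi^*\w>0$ on a dense open subset of $Z_y$. A holomorphic self-adjoint endomorphism is parallel, since $\nabla'T=(\rdb T^*)^*=0$. So the characteristic polynomial $\chi$ of $T$ is constant on $Y^\circ$, with $\chi(0)\ne0$. As $\CR^q$ is torsion free, $\chi(T)=0$ on all of $Y$. Hence $T$ is invertible.
\end{proof}

We set $S_\w=S'\circ T^{-1}$, so that $[\pi^*\w^q\wed S_\w(u)]=u$.

\begin{dfn}\label{hodge}
For $y\in Y^\circ$, each $u\in H^q(Z_y,K_{Z_y}\ot E)$ equals $[\pi^*\w_f^q\wed\tau]$ for a unique $\tau\in P^p(Z_y)$. The {\it Hodge metric} on $R^qf_*(K_{X/Y}\ot E)|_{Y^\circ}$ is
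$$
g(u,u)=c_p\int_{Z_y}\pi^*\w_f^q\wed\tau\wed h\ol\tau .
$$
\end{dfn}

This definition is global on $Y^\circ$. Locally on $Y$ we have $g(u,v)=g'(u,T^{-1}v)$. So $g$ is obtained from $g'$ by multiplying by a positive constant on each eigenbundle of $T$. In particular $g$ is smooth and Nakano semi-positive on $Y^\circ$, and $C^{-1}g'\le g\le Cg'$.

\subsection{The splitting in the derived category}

Let $\Om_X^q$ be the sheaf of K\"ahler differentials of degree $q$, and put $\CG_q=R\sHom(\Om_X^q,K_X\ot E)$.

\begin{prop}\label{summand}
We have $Rf_*(K_X\ot E)\cong\bigoplus_q\CR^q[-q]$, and $\CR^q$ is a direct summand of $Rf_*\CG_q$ in the derived category of $\CO_Y$-modules.
\end{prop}

\begin{proof}
Exterior product gives a map from $\pi_*\Om_Z^{N-q}$ to $\sHom(\Om_X^q,\pi_*K_Z)$, and $\pi_*K_Z=K_X$. Composing with $S_\w$ we get
$$
a_q:\CR^q\lra f_*\sHom(\Om_X^q,K_X\ot E)\lra Rf_*\CG_q .
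$$
Write the differences of the local potentials of $\w$ as real parts of holomorphic functions $\psi_{\alpha\beta}$. The cocycle $\{d\psi_{\alpha\beta}\}$ defines, after multiplication by a constant, a class $\kappa\in H^1(X,\Om_X^1)$ whose pull-back to $Z$ is the Dolbeault class of $\pi^*\w$. Viewed as a morphism $\CO_X[-q]\to\Om_X^q$, the class $\kappa^q$ induces
$$
b_q:Rf_*\CG_q\lra Rf_*(K_X\ot E)[q].
$$
On cohomology in degree $0$, the map $b_q$ sends a homomorphism $\lambda:\Om_X^q\to K_X\ot E$ to $\lambda_*\kappa^q$. So $b_qa_q$ sends $u$ to $\pm[\pi^*\w^q\wed S_\w(u)]=\pm u$. Therefore
$$
\Psi=\sum_q(b_qa_q)[-q]:\ \bigoplus_q\CR^q[-q]\lra Rf_*(K_X\ot E)
$$
is a quasi-isomorphism, and $pr_q\circ\Psi^{-1}\circ b_q[-q]$ is a left inverse of $a_q[-q]$.
\end{proof}

\subsection{Depth and local freeness}

\begin{proof}[Proof of Theorem \ref{depth}]
Put $c=N-\dim X_y$. Let $\Kos$ be the Koszul cochain complex, starting in degree $0$, of a set of generators of the ideal of $y$. For a coherent sheaf $\mathcal F$ on $Y$, $\depth_y\mathcal F$ is the first degree in which $\Kos\ot\mathcal F$ has cohomology. Since $K_X\ot E$ is maximal Cohen--Macaulay, the first degree in which $f^*\Kos\ot K_X\ot E$ has cohomology is $c$. The functors $f_*$ and $\sHom(\Om_X^q,\cdot)$ are left exact, so
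$$
\Kos\ot Rf_*\CG_q=Rf_*R\sHom(\Om_X^q,\ f^*\Kos\ot K_X\ot E)
$$
has no cohomology in degrees less than $c$. By Proposition \ref{summand} neither has $\Kos\ot\CR^q$. This proves the inequality.

If $A$ is $f$-ample and $k\gg0$, Serre's theorems give
$$
\CH^c(\Kos\ot f_*(K_X\ot A^k))=f_*\bigl(\CH^c(f^*\Kos\ot K_X)\ot A^k\bigr)\ne0,
$$
which is the case of equality.

Suppose that $f$ is flat. Then $Y$ is Cohen--Macaulay and $c=m$, so every $\CR^q$ is maximal Cohen--Macaulay or zero. Hence $R\sHom(\CR^q,K_Y)$ is a single sheaf with the same property. Duality and Proposition \ref{summand} give
\begin{equation}\label{dual}
Rf_*E^*=R\tf_*E^*\cong\bigoplus_q\sHom(\CR^q,K_Y)[q-n].
\end{equation}
The left hand side is perfect, so each summand has finite projective dimension. By the Auslander--Buchsbaum formula it is locally free. Base change follows from \S\ref{setup}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}\,(1)]
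Near $y$ all fibers have dimension $n$. As $X$ is Cohen--Macaulay and $Y$ is smooth, $\CO_X$ and $K_{X/Y}$ are flat over $Y$. By Theorem \ref{depth} all $\CR^q$ are locally free, so $F$ commutes with base change. By (\ref{dual}), $F^*=R^p\tf_*E^*$. Its sections are locally bounded for the metric dual to $g'$ by Lemma \ref{bdd}, and hence for $g^*$.
\end{proof}

\section{Du Bois fibers, and the proof of Theorem \ref{db}}

In \S\ref{weight} and \S\ref{curves}, $f:X\lra Y$ is flat, proper and K\"ahler, $Y$ is a connected manifold, and $X$ is Du Bois. Either $Y$ is compact or we shrink it, so that $X$ has a hyperresolution $Z_\bullet$ with all $f_i:Z_i\lra Y$ K\"ahler. Let $Y^\circ$ be a dense Zariski open set over which all $f_i$ are smooth.

\subsection{The weight filtration}\label{weight}

By (D3) we have $Rf_*E^*=Rf_{\bullet*}E^*$. This gives a spectral sequence
$$
\mathsf E_1^{i,p}=R^pf_{i*}E^*\ \Longrightarrow\ R^{i+p}f_*E^*
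$$
and a filtration $\Fil^\bullet$ of $R^kf_*E^*$ by coherent subsheaves. The differential $d_1$ is an alternating sum of pull-backs, so it is parallel over $Y^\circ$ by Proposition \ref{par}. There $\mathsf E_2^{i,p}$ is identified with the parallel subbundle
$$
G^{i,p}=\Ker d_1\cap\Ker d_1^*\subset\CH^p(Z_i).
$$
Its dual is Nakano semi-positive, by \S\ref{smooth}.

\begin{lem}\label{degen}
Over $Y^\circ$ the spectral sequence degenerates at $\mathsf E_2$. Thus $R^kf_*E^*|_{Y^\circ}$ is a vector bundle filtered by subbundles, with graded pieces $G^{i,k-i}$, and all of this commutes with base change.
\end{lem}

\begin{proof}
For $y\in Y^\circ$, the derived fiber of $Rf_{\bullet*}E^*$ is the total complex of the Dolbeault complexes $A^{0,p}(Z_{i,y},E^*)$. The forms $h\ol\tau$ with $\tau\in P^p(Z_{i,y})$ make up a double subcomplex on which $\rdb=0$. By Lemma \ref{abs} the inclusion is a quasi-isomorphism for each $i$. So the derived fiber has cohomology of dimension $\sum_i\rank G^{i,k-i}$ in degree $k$, and this is the rank of $R^kf_*E^*$. Hence the differentials $d_r$ with $r\ge2$ vanish generically. Since $\mathsf E_2$ is locally free, they vanish on $Y^\circ$, by induction on $r$. Base change holds for $\mathsf E_1$, and then for $\mathsf E_2$ because $d_1$ has constant rank.
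\end{proof}

\subsection{Restriction to discs}\label{curves}

Let $\gamma:\Dl\lra Y$ be holomorphic with $\gamma(\Dl^*)\subset Y^\circ$, and let $f':X'=X\times_Y\Dl\lra\Dl$.

\begin{prop}\label{lattice}
Assume that $X_{\gamma(0)}$ is Du Bois. The filtered bundle $\gamma^*R^kf_*E^*|_{\Dl^*}$ extends to a bundle $\CM$ on $\Dl$, filtered by subbundles, with the following properties.

(1) The sections of each graded piece $\ol G$ of $\CM$ have bounded norm near $0$, and the sections of $\ol G^*$ are square integrable near $0$.

(2) The identity over $\Dl^*$ extends to a map $\alpha:R^kf'_*E^*\lra\CM$ whose kernel is killed by $s^2$ and whose cokernel is killed by $s$.
\end{prop}

\begin{proof}
(i) Let $Z'_i=Z_i\times_Y\Dl$, and let $V_i^*$ be its part over $\Dl^*$, which is smooth over $\Dl^*$. We define manifolds $V_i\supset V_i^*$ inductively. Using the face maps, embed $V_i^*$ in the fiber product over $\Dl$ of $Z'_i$ and $i+1$ copies of $V_{i-1}$; for $i=0$ use $Z'_0$ alone. The image is the part over $\Dl^*$ of an analytic subset, so its closure is analytic. Let $V_i$ be a projective resolution of this closure which is an isomorphism over $\Dl^*$.

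The face maps extend, and the simplicial identities hold by density. We obtain a morphism $V_\bullet\to Z'_\bullet$ which is proper and is an isomorphism over $\Dl^*$. Each $v_i:V_i\to\Dl$ satisfies the hypotheses of Lemma \ref{disc}. We put $\CM=R^kv_{\bullet*}E^*$, and let $\alpha$ be the pull-back.

(ii) Consider the spectral sequence $\mathsf E_1^{i,p}=\CH^p(V_i)$ which converges to $\CM$. Over $\Dl^*$ we use the metrics pulled back from $Y^\circ$. By Proposition \ref{par} they have the same connections as the Hodge metrics of K\"ahler forms on the $V_i$, and are comparable with them. Let $\Pi$ be the orthogonal projection onto $\gamma^*G^{i,p}$. Let $\eta$ be the inverse of $d_1:(\Ker d_1)^\perp\to\mathrm{Im}\,d_1$, extended by zero on $(\mathrm{Im}\,d_1)^\perp$. Both maps are parallel, so they extend to $\Dl$ by Lemma \ref{disc}\,(2). The identities
$$
\Pi^2=\Pi,\qquad d_1\Pi=\Pi d_1=0,\qquad 1-\Pi=d_1\eta+\eta d_1
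$$
persist on $\Dl$. So $\mathsf E_2^{i,p}$ is the image of $\Pi$, a direct summand of the vector bundle $\CH^p(V_i)$. The higher differentials vanish over $\Dl^*$ by Lemma \ref{degen}, and hence on $\Dl$. Thus these summands are the graded pieces of $\CM$, and (1) follows from Lemmas \ref{bdd} and \ref{disc}\,(1).

(iii) By Lemma \ref{deform}, $X'$ is Du Bois after shrinking $\Dl$. Let a superscript $c$ denote the fiber over $0$. Apply (D2) to $V_i\to Z'_i$ and the subset $Z_i'^{\,c}$, take total complexes on $X'$, and use (D3) for $X'$ and for $X'^{\,c}$. We get a triangle
$$
\CO_{X'}\lra R\ep_*\CO_{V_\bullet}\oplus\DB_{X'^{\,c}}\lra R\ep_*\DB_{V_\bullet^c}\overset{+1}{\lra}.
$$
Tensoring with $E^*$ and applying $Rf'_*$ gives an exact sequence
$$
\CB^{k-1}\lra R^kf'_*E^*\lra\CM\oplus\CA^k\lra\CB^k .
$$
Here $\CA^k$, $\CB^{k-1}$ and $\CB^k$ are killed by $s$, because they come from complexes on $X'^{\,c}$. If $\alpha(x)=0$, then $sx$ comes from $\CB^{k-1}$, so $s^2x=0$. If $z\in\CM$, then $(sz,0)$ maps to zero in $\CB^k$, so $sz$ is in the image of $\alpha$.
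\end{proof}

\begin{lem}\label{lelong}
Assume that all $R^kf_*E^*$ are locally free. Let $\mu:Y'\lra Y$ be a smooth modification, isomorphic over $Y^\circ$, such that $\Fil^\bullet|_{Y^\circ}$ extends to a filtration of $\mu^*R^kf_*E^*$ by subbundles. Let $Q$ be a graded piece, and let $y\in Y'$ be a point with $X_{\mu(y)}$ Du Bois.

(1) If $\gamma:\Dl\lra Y'$ satisfies $\gamma(0)=y$ and $\gamma(\Dl^*)\subset Y^\circ$, the sections of $\gamma^*Q$ have bounded norm near $0$.

(2) If the metric $g_Q$ of $Q^*|_{Y^\circ}$ is a singular Nakano semi-positive metric on $Q^*$ near $y$, its Lelong number at $y$ is zero.
\end{lem}

\begin{proof}
Apply Proposition \ref{lattice} to $\mu\circ\gamma$. By base change, $R^kf'_*E^*=\gamma^*\mu^*R^kf_*E^*$. It is torsion free, so $\alpha$ identifies it with a subsheaf of $\CM$ containing $s\CM$. Both sheaves are filtered by subbundles, and the filtrations agree on $\Dl^*$, so the first filtration is induced by the second. Therefore
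$$
s\ol G\subset\gamma^*Q\subset\ol G .
$$
The second inclusion gives (1). The first gives $s\,\gamma^*Q^*\subset\ol G^*$, so $|s|^2\tr g_Q(\gamma(s))$ is integrable near $0$.

Suppose that the Lelong number is positive. In coordinates $t$ centered at $y$, (\ref{trace}) gives $\tr g_Q\ge C^{-1}|t|^{-a}$ for some $a>0$. Take $\gamma(s)=s^\ell v$ with a general vector $v$. Then $|s|^{2-a\ell}$ is integrable for every $\ell$, which is absurd.
\end{proof}

\subsection{Local freeness and nefness}

\begin{proof}[Proof of Theorem \ref{db}]
(i) We show that $h^k(X_y,E^*)$ is locally constant. After pulling back to a resolution of $Y$, we may assume that $Y$ is a small ball. By Lemma \ref{deform}, $X$ is Du Bois. Every point of $Y$ is the center of a disc $\gamma$ as in \S\ref{curves}.

Suppose that $R^kf'_*E^*$ has torsion at $0$, so that it contains $\CO/(s)$. By flat base change, the corresponding sheaf for the disc $s\mapsto\gamma(s^3)$ contains $\CO/(s^3)$. This contradicts Proposition \ref{lattice}\,(2) for that disc, since torsion lies in the kernel of $\alpha$. So all $R^kf'_*E^*$ are locally free, and $h^k(X_{\gamma(s)},E^*)$ is constant. It equals the rank of $R^kf_*E^*|_{Y^\circ}$. By \S\ref{setup}, this proves the first assertion.

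(ii) Let $Y$ be a compact connected manifold. The coherent filtration $\Fil^\bullet$ defines a meromorphic section of a flag bundle of $R^kf_*E^*$, which is holomorphic on $Y^\circ$. Resolving its graph gives a modification $\mu$ as in Lemma \ref{lelong}. Let $Q$ be a graded piece. We know that $Q^*$ is Nakano semi-positive on $Y^\circ$.

Let $\xi$ be a section of $Q$ near a point of $Y'\setminus Y^\circ$. Choose a small polydisc centered at this point, with coordinates $(t',t_m)$, such that the compact set $\{|t'|\le r',\ |t_m|=r\}$ lies in $Y^\circ$. On each disc $t'=const$, the function $|\xi|^2$ is subharmonic outside finitely many points. It is bounded near these points by Lemma \ref{lelong}\,(1). By the maximum principle it is bounded on the polydisc.

So $g_Q$ is a singular Nakano semi-positive metric on $Q^*$, with zero Lelong numbers by Lemma \ref{lelong}\,(2). The bundles $Q^*$ are the graded pieces of the dual filtration of $\mu^*F$, and they are nef by Lemma \ref{nef}. Extensions of nef bundles are nef \cite[1.15]{DPS}, so $\mu^*F$ is nef. A line bundle is nef if its pull-back by a surjective map of compact manifolds is nef \cite{Pa}. Applying this to $\CO_{\BP(F)}(1)$ shows that $F$ is nef.
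\end{proof}

\begin{proof}[Proof of Theorem \ref{main}\,(2)]
We shrink $Y$ around $y$. Then $f$ is flat, $X$ is Du Bois by Lemma \ref{deform}, and all $R^kf_*E^*$ are locally free by Theorem \ref{depth}. Choose $Z_\bullet$ so that the resolution $Z$ is open and closed in $Z_0$, and let $p=n-q$. Since $R^pf_*E^*\to R^p\tf_*E^*$ is an isomorphism, $\Fil^1=0$. So Lemma \ref{lelong} applies with $\mu=id$ and $Q^*=F$.

The projection $G^{0,p}\to\CH^p(Z)$ is a parallel isomorphism over $Y^\circ$. Hence $g_Q$ is comparable with $g'$, and so with $g$. By Theorem \ref{main}\,(1) it is a singular Nakano semi-positive metric on $F$. Lemma \ref{lelong}\,(2) now gives the result.
\end{proof}

\section{Continuity, and the end of the proof of Theorem \ref{main}}

\subsection{Uniform integrability}\label{unif}

Let $f$ be as in Theorem \ref{main} and flat, and let $t$ be coordinates centered at $y=0$. For $x\in X_0$, extend a system of parameters of $X_0$ at $x$ to functions $z=(z_1,\dots,z_n)$ on $X$. We get a finite map
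$$
\beta=(f,z):U\lra W\times B
$$
from a neighborhood of $x$ onto a product of small balls. It is flat because $X$ is Cohen--Macaulay. We fix a frame of $\beta_*\CO_U$, and denote its discriminant by $D(t,z)$. By duality $\CN=\beta_*K_{X/Y}$ is the dual bundle of $\beta_*\CO_U$, and $\CN|_{t=0}=\beta_*K_{X_0}$. Let $e_1,\dots,e_d$ be the dual frame.

Where $D\ne0$, the map $\beta$ is \'etale and a section of $\CN$ has the form $a\,dz$. We put $|a\,dz|_H^2=\sum|a|^2$, the sum being over the fiber of $\beta$. This metric is flat, its dual is locally bounded on $W\times B$, and $\det H=|D|^{-1}$. The function
$$
\rho=\sum_j|e_j|_H^2
$$
is plurisubharmonic where $D\ne0$. If we put $\rho=+\infty$ on $\{D=0\}$, it is continuous with values in $(0,+\infty]$.

The Cohen--Macaulay space $X_0\cap U$ is reduced if and only if $D(0,\cdot)\not\equiv0$. By the criterion in \S\ref{setup},
\begin{equation}\label{rat}
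X_0\cap U\text{ has rational singularities}\iff\rho(0,\cdot)\in L^1_{loc}(B).
\end{equation}

\begin{prop}\label{ui}
Assume that $X_0$ has rational singularities, and let $B'\Subset B$ be a smaller ball. There are $\ep,C>0$ such that, for all $t$ near $0$ and all small $\delta>0$,
$$
\int_{\{z\in B';\ 0<|D(t,z)|\le\delta\}}\rho(t,z)\,dV_z\le C\delta^{\ep}.
$$
\end{prop}

\begin{proof}
Shrink $W$ and $B$ slightly, so that $D$ is bounded and Lipschitz and $H\ge C^{-1}$. The forms $e_j|_{t=0}$ are holomorphic on a resolution of $X_0$, on which a small negative power of $|D|$ is locally integrable. So $\rho|D|^{-2\ep}$ is integrable on $\{0\}\times B$ for some $\ep>0$. Put
$$
\Phi(t)=\int_{B'}\rho(t,z)\,|D(t,z)|^{-2\ep}\,dV_z .
$$

(i) We claim that for every $k\ge1$, $\Phi^k$ is integrable near $0$. On $W\times B^k$, consider the tensor product of the $k$ pull-backs of $(\CN,H|D|^{-2\ep})$. Its metric is bounded below, and it is smooth and flat on the Stein manifold
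$$
M=\{(t,z^{(1)},\dots,z^{(k)});\ \textstyle\prod_jD(t,z^{(j)})\ne0\}.
$$
The sections $e_{j_1}\ot\dots\ot e_{j_k}$ are square integrable on $M\cap\{t=0\}$, by Fubini's theorem.

We use the Ohsawa--Takegoshi theorem in the following form \cite{Oh}\,\cite{GZ}: on a Stein manifold, $L^2$ holomorphic forms of top degree with values in a Nakano semi-positive bundle extend, as $L^2$ holomorphic forms, from the zero set of a bounded holomorphic function without critical points. Applying it to $t_1,\dots,t_m$ in turn, we get $L^2$ extensions of these sections to $M$. As the metric is bounded below, the extensions are holomorphic on $W\times B^k$. They form a frame along $t=0$, hence on a neighborhood of $\ol{W'}\times\ol{B'}^k$ for a small ball $W'$. So the original frame is square integrable on $W'\times B'^k$. This says that $\int_{W'}\Phi^k<\infty$.

(ii) Fix $k\ge2m/\ep$. There is $c>0$ such that $\delta/2<|D(t,z)|\le\delta$ implies $0<|D(t',z)|\le2\delta$ whenever $|t'-t|\le c\delta$. We apply the mean value inequality to $\rho(\cdot,z)$ on this ball, integrate in $z$, and use H\"older's inequality:
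$$
\int_{B'\cap\{\delta/2<|D(t,\cdot)|\le\delta\}}\rho\,dV_z
\le C\delta^{2\ep-2m}\int_{|t'-t|\le c\delta}\Phi
\le C\delta^{2\ep-2m/k}\|\Phi\|_{L^k(W')}
\le C\delta^\ep .
$$
Summing over $\delta,\delta/2,\delta/4,\dots$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}\,(3)]
Let $u$ be a section of $F$ near $0$, and let $\sg=S_\w(u\ot dt)$. On the open subset $X^{sm}$ where $f$ is smooth, we have $\sg=\tau\wed dt$ by (\ref{tau}). For every $t$ near $0$ put
$$
I(t)=c_p\int_{X_t\cap X^{sm}}\w^q\wed\tau\wed h\ol\tau .
$$
This equals $g(u,u)$ on $Y^\circ$. We show that it is continuous.

By a partition of unity, it suffices to do so after inserting a continuous cut-off function supported in a set $\beta^{-1}(W\times B')$ as above. Let $w_1,\dots,w_l$ be local embedding coordinates of $X$. Since $\w\le C\ai\sum dw_j\wed d\ol w_j$, the integrand is at most
$$
C\sum_{|K|=q}c_n\,(dw_K\wed\tau)\wed h\,\ol{dw_K\wed\tau}.
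$$
Each $dw_K\wed\sg$ is a section of $\pi_*K_Z\ot E=K_X\ot E$, so $dw_K\wed\tau$ is a section of $K_{X/Y}\ot E$. Hence the localized integral has the form $\int_{B'}\psi(t,z)\,dV_z$, where $\psi$ is continuous on $\{D\ne0\}$ and $0\le\psi\le C\rho$.

Multiply $\psi$ by a continuous function of $|D|$, with values in $[0,1]$, which is $0$ for $|D|\le\delta/2$ and $1$ for $|D|\ge\delta$. The resulting integral is continuous in $t$. By Proposition \ref{ui} it converges uniformly to the original one as $\delta\to0$. So $I$ is continuous, and $g$ extends continuously by polarization. The extension is positive definite since $g^*$ is locally bounded.
\end{proof}

\subsection{Necessity of the hypotheses}

We prove the last assertion of Theorem \ref{main}. Let $A$ be $f$-ample. It has a positively curved metric over a small ball around $y$. We take $q=0$ and $E=A^k$ with $k\gg0$.

(1) If $F$ is locally free at $y$, the equality in Theorem \ref{depth} gives $\dim X_y=n$.

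For the other two parts we may thus assume that $f$ is flat, and use the notation of \S\ref{unif}. The sheaf $K_{X/Y}\ot E$ is generated by $f^*F$, and $g$ is the $L^2$-metric. So for $t\in Y^\circ$ near $0$,
\begin{equation}\label{lower}
\int_{B'}\rho(t,z)\,dV_z\le C\tr g(t).
\end{equation}

(2) Suppose that the Lelong number of $\vph=-\log\det g$ at $0$ is zero. The same holds on a general linear disc $\Dl$ through $0$, and $\Dl^*\subset Y^\circ$. By (\ref{trace}) and Skoda's integrability theorem, every power of $\tr g$ is integrable on $\Dl$ near $0$. Hence so is $|s|^{-2c}\tr g$ for all $c<1$. The space $X'=f^{-1}(\Dl)$ is Cohen--Macaulay and generically reduced, hence reduced. By (\ref{lower}), all local sections of $K_{X'}$ near $X_0$ are square integrable with the weight $|s|^{-2c}$.

We now argue as in Schwede \cite{Sc}. Let $\nu:V\to X'$ be a projective resolution such that $G=\nu^*X_0$ has simple normal crossing support $\Gamma$. For $c$ close to $1$ we have $\lfloor cG\rfloor=G-\Gamma$, and so
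$$
\nu_*K_V(\Gamma-G)=\nu_*K_V=K_{X'}.
$$
The higher direct images of $K_V$ and of $K_V(-\lfloor cG\rfloor)$ vanish, by the relative Kawamata--Viehweg theorem. Thus $R\nu_*K_V=K_{X'}$ and $R\nu_*K_V(\Gamma)=R\nu_*K_V(G)$. Dualizing gives $R\nu_*\CO_V=\CO_{X'}$ and $R\nu_*\CO_V(-\Gamma)=s\CO_{X'}$. Hence $\CO_{X_0}\to R\nu_*\CO_\Gamma$ is an isomorphism. It factors through $\DB_{X_0}$ because $\Gamma$ is Du Bois. By Lemma \ref{inj}, $X_0$ is Du Bois.

(3) If $g$ is continuous near $0$, or only bounded, then (\ref{lower}) and Fatou's lemma give $\rho(0,\cdot)\in L^1(B')$. By (\ref{rat}), $X_0$ has rational singularities. \qed

\subsection{Two examples}\label{examples}

\begin{exmp}
Flatness does not imply nefness. Let $Y$ be the Hirzebruch surface with disjoint sections $\Sigma_0$ and $\Sigma_\infty$ of squares $-2$ and $2$. Then $\Sigma_0+\Sigma_\infty\in|2L|$ with $L\cdot\Sigma_0=-1$. The double cover $f:X\to Y$ branched along this divisor is flat, $X$ is smooth, and $f_*K_{X/Y}=\CO_Y\oplus L$ is not nef.
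\end{exmp}

\begin{exmp}
The filtration in Theorem \ref{db} is needed. Let $Y$ be an elliptic curve, and let $\Gamma_1$ and $\Gamma_2$ be the zero section and the diagonal of $Y\times Y\to Y$. Blow up their common point, and glue their strict transforms to each other over $Y$. We get a flat projective family $f:X\to Y$ of nodal curves. The residue gives an exact sequence
$$
0\lra\CO_Y\lra f_*K_{X/Y}\lra\CO_Y\lra0 .
$$
It does not split, because $H^0(Y,f_*K_{X/Y})\subset H^0(Y\times Y,\CO(\Gamma_1+\Gamma_2))=\BC$. For this bundle, the only closed positive current in the class of $\CO(1)$ is the current of integration along a section \cite[1.7]{DPS}. So $f_*K_{X/Y}$ has no singular Nakano semi-positive metric. Fujino and Fujisawa observed the same phenomenon for variations of mixed Hodge structure.
\end{exmp}

\end{document}
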